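# The infinite conductivity limit for resistive relativistic magnetohydrodynamics and its regularity threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the three-dimensional equations of resistive relativistic magnetohydrodynamics (MHD) as the resistivity $\varepsilon$ tends to zero. These equations are only weakly hyperbolic, so the classical theory of relaxation limits does not apply to them. First, we prove that their solutions exist on any compact time interval on which the ideal MHD solution belongs to $H^s$, $s>5/2$, and converge to it at the optimal $L^2$ rate $O(\varepsilon)$. The data may be large and ill-prepared. They need only be analytic in a strip of width $R\varepsilon$, with $R$ a large constant, or be fixed data of Gevrey order less than $2$. Then, we show that the width $\varepsilon$ has the optimal order: the limit fails for some well-prepared data that converge in an analytic norm of width $o(\varepsilon)$, and hence in every Sobolev norm.

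The proof uses a weight that divides the frequency space into Sobolev, analytic and Gevrey regimes. The comoving electric field is a damped unknown, and its time integrability limits the loss of regularity.

## 1. Introduction

Relativistic MHD describes the plasma in astrophysical jets, accretion flows and neutron star mergers. Most computations use the ideal model, in which the fluid is a perfect conductor. The resistive model is used when reconnection or Ohmic heating matters [14, 18]. The ideal model is traditionally derived by letting the conductivity tend to infinity in the resistive one. The purpose of this paper is to justify this derivation and to determine how much regularity it requires.

Let $\Omega=\mathbb R^3$ or $\mathbb T^3$, and take the speed of light equal to one. The resistive system is
$$
\left\{\begin{aligned}
&\partial_t\rho+\operatorname{div}(\rho v)=0,\\
&\partial_tS+\operatorname{div}(S\otimes v)+\nabla p=qE+J\times B,\\
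&\partial_tH+\operatorname{div}S=J\cdot E,\\
&\partial_tB+\nabla\times E=0,\qquad \partial_tE-\nabla\times B=-J,\\
&\operatorname{div}B=0,\qquad q=\operatorname{div}E,
\end{aligned}\right.\tag{1.1}
$$
together with the covariant Ohm's law
$$
J=qv+\frac1\varepsilon j,\qquad j:=\gamma\big(E+v\times B-(v\cdot E)v\big).\tag{1.2}
$$
Here $E$ and $B$ are the electric and magnetic fields, $v$ is the velocity, $|v|<1$, $\gamma=(1-|v|^2)^{-1/2}$, and $0<\varepsilon\le1$ is the resistivity. We consider an ideal gas with rest-mass density $n>0$, pressure $p>0$ and fixed adiabatic index $\Gamma\in(1,2]$. Thus
$$
P:=(\rho,S,H)=(n\gamma,\ nh\gamma^2v,\ nh\gamma^2-p),\qquad h=1+\frac{\Gamma p}{(\Gamma-1)n}.
$$

By Poynting's identities, the mass, total momentum, total energy and magnetic field,
$$
m:=\Big(\rho,\ S+E\times B,\ H+\tfrac12|F|^2,\ B\Big),\qquad F:=(B,E),
$$
satisfy conservation laws that do not involve $\varepsilon$:
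$$
\begin{gathered}
\partial_tm+\partial_kg_k=0,\\
g_k:=\Big(\rho v_k,\ Sv_k+\big(p+\tfrac12|F|^2\big)e_k-E_kE-B_kB,\ (S+E\times B)_k,\ e_k\times E\Big).
\end{gathered}\tag{1.3}
$$
Repeated indices $k$ are summed from $1$ to $3$. As $\varepsilon\to0$, (1.2) formally forces $j=0$, and one obtains the ideal relativistic MHD system
$$
\partial_tm^*+\partial_kg_k^*=0,\qquad E^*=-v^*\times B^*,\qquad\operatorname{div}B^*=0.\tag{1.4}
$$
The conduction current $j/\varepsilon$ is expected to converge to
$$
j^*:=\nabla\times B^*-\partial_tE^*-v^*\operatorname{div}E^*.\tag{1.5}
$$

### 1.1. Existing literature

The ideal system (1.4) is symmetrizable hyperbolic; see Ruggeri and Strumia [19] and Wu and Shu [23]. It is therefore locally well-posed in $H^s$ for $s>5/2$ by Kato's theorem [10].

Less is known when the conductivity is finite. The equations are then hyperbolic in the weaker sense of Leray and Ohya, which gives local solutions in Gevrey classes for each fixed conductivity; see Choquet-Bruhat [4, Chapter IX] and the historical account [5]. Abalos [1] and Schoepe, Hilditch and Bugner [20] showed that the usual first-order formulations are weakly but not strongly hyperbolic. These works do not give estimates uniform in $\varepsilon$.

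The passage from (1.1) to (1.4) has been studied numerically by Komissarov [14] and by Palenzuela, Lehner, Reula and Rezzolla [18]. Wright and Hawke [21] computed the first correction by a formal Chapman–Enskog expansion, which has recently been used for merger simulations [17].

For non-relativistic fluids, there are rigorous results on a different limit, in which the displacement current disappears at fixed conductivity. Kawashima and Shizuta [11] treated two-dimensional flows. Three-dimensional results were obtained by Jiang and Li [9] and by Kim, Kim and Lee [13].

The general theory of relaxation limits goes back to Chen, Levermore and Liu [3]. Yong [25] justified the limit, including initial layers, under a stability condition which requires a symmetrizer also away from equilibrium. System (1.1) does not meet this requirement. To our knowledge, its convergence to (1.4) has not been proved before.

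We use several established techniques. The symmetrization follows Godunov [8], and the block diagonal variables are of the type used by Kawashima and Yong [12]. Norms with $\varepsilon$-dependent frequency thresholds, combined with time-integrated bounds for a damped unknown, were used by Crin-Barat and Danchin [6]. Crin-Barat, Peng, Shou and Xu [7] used three frequency regimes, an $\varepsilon$-weighted norm of higher order and an initial layer correction for the Euler–Maxwell system with friction. Gevrey estimates with a decreasing radius are classical; see Levermore and Oliver [16] and Kukavica and Vicol [15].

### 1.2. A first look at the strategy

We shall see that only one first-order term of (1.1) cannot be symmetrized, namely the force $(\operatorname{div}E)(E+v\times B)$ together with its work. This term loses a derivative, but its coefficient vanishes at equilibrium.

Its effect is visible on plane waves. By Section 5, the longitudinal electric field $a$ satisfies, up to lower-order terms,
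$$
\partial_t^2a+\frac{2\mu}{\varepsilon}\partial_ta+G\,\partial_ya=0,
$$
where $\mu>0$ and $G$ is proportional to the Lorentz force of the background. With frozen coefficients and $G\ne0$, the frequency $\xi$ grows at a rate comparable to $\min(\varepsilon^3|\xi|^2,|\xi|^{1/2})$. Nonlinear estimates require a subadditive weight, so we use the concave majorant
$$
\varphi(\xi):=\min\big(\varepsilon\langle\xi\rangle,\langle\xi\rangle^{1/2}\big),\qquad\langle\xi\rangle=(1+|\xi|^2)^{1/2}.\tag{1.6}
$$
The weight $e^{\tau\varphi}$ distinguishes three regimes.

| Frequencies | Regularity | Energy that controls $\operatorname{div}E$ |
|---|---|---|
| $\langle\xi\rangle\le\varepsilon^{-1}$ | Sobolev | entropy of the full system |
| $\varepsilon^{-1}\le\langle\xi\rangle\le\varepsilon^{-2}$ | analytic, with radius $\tau\varepsilon$ | entropy of the full system |
| $\langle\xi\rangle\ge\varepsilon^{-2}$ | Gevrey of order $2$ | Maxwell energy, with half a derivative more |

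Below $\varepsilon^{-2}$, the relaxation is used as a dissipation, and the nonsymmetric term costs $\varepsilon\langle\xi\rangle=\varphi$. Above $\varepsilon^{-2}$ we have $\varepsilon^{-1}\le\varphi$, so the stiff current may be treated as a source in Maxwell's equations. As $\varepsilon\to0$, only the Sobolev regime remains.

## 2. Preliminaries and main results

### 2.1. Notations

The positive constants $c$ and $C$, and those implicit in $\lesssim$, are independent of $\varepsilon$. We write $\langle\cdot,\cdot\rangle$ for the $L^2$ inner product and identify a function of $\xi$ with its Fourier multiplier. The Fourier transform is normalized so that $\widehat{uw}=\hat u*\hat w$. On $\mathbb T^3$, integrals in $\xi$ are sums.

For $\tau\ge0$, set $\Lambda_r:=\langle D\rangle^re^{\tau\varphi(D)}$ and
$$
\|u\|_{r,\tau}:=\|\Lambda_ru\|_{L^2},\qquad[u]_{r,\tau}:=\|\varphi^{1/2}u\|_{r,\tau},\qquad|u|_{r,\tau}:=\|\widehat{\Lambda_ru}\|_{L^1}.
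$$
We omit $\tau$ when it is clear from the context. The function $\varphi$ is subadditive and satisfies
$$
\varepsilon\langle\xi\rangle^{1/2}\le\varphi\le\varepsilon\langle\xi\rangle\le\varphi\,\big(1+\varepsilon\langle\xi\rangle^{1/2}\big),\qquad|\nabla\varphi|\le\varphi/\langle\xi\rangle\le\varepsilon.\tag{2.1}
$$
We have $|u|_l\lesssim\|u\|_r$ for $r>l+3/2$. For $0\le r'<r$ and $N\ge1$,
$$
\|u\|_{r'}\le e^{\varepsilon\tau N}\|\mathbf 1_{\langle D\rangle\le N}u\|_{H^{r'}}+N^{r'-r}\|u\|_r.\tag{2.2}
$$
In particular, if $\varepsilon\tau\le1$ and $r>3/2$, then for every $\vartheta>0$,
$$
\|u\|_{r-1}+|u|_0\le\vartheta\|u\|_r+C_\vartheta\|u\|_{L^2}.\tag{2.3}
$$

The damped unknown is
$$
z:=\beta(E+v\times B),\qquad\beta:=n\gamma/p.
$$
Then $j=Lz$, where $L:=(p/n)(I-v\otimes v)$ is symmetric positive definite. Lemma 3.1 below shows that $W:=(m,z)$ is a global system of real-analytic coordinates on the physical states. Its range is $\mathcal O=\mathcal M\times\mathbb R^3$, with $\mathcal M\subset\mathbb R^8$ open and convex. We fix a constant state $\bar W=(\bar m,0)\in\mathcal O$, and a bar denotes the value at $\bar W$. A solution of (1.4) corresponds to $W^*=(m^*,0)$, with $m^*$ taking values in $\mathcal M$.

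A *Gevrey solution* on $[0,T]$ is a $C^1$ solution of (1.1)–(1.2), with values in a compact subset of $\mathcal O$, such that $e^{a\langle D\rangle^{1/2}}(W-\bar W)\in L^\infty(0,T;L^2)$ for some $a>0$.

### 2.2. Main results

The first result gives existence and uniform bounds for as long as the ideal solution is regular.

**Theorem 2.1.** *Let $s>5/2$ and $T,M>0$. Let $m^*$ solve (1.4), with $m^*-\bar m\in C([0,T];H^s)$. There are positive constants $R,\varepsilon_0,\delta_0,C$, depending only on $s,T,M,\bar m$ and $m^*$, with the following property. Suppose that $0<\varepsilon\le\varepsilon_0$ and that $W_0=(m_0,z_0)$ satisfies $\operatorname{div}B_0=0$ and*
$$
\|W_0-\bar W\|_{s,R}\le M,\qquad\delta:=\|m_0-m^*(0)\|_{L^2}\le\delta_0.\tag{2.4}
$$
*Then (1.1)–(1.2) has a unique Gevrey solution $W=(m,z)$ on $[0,T]$ with datum $W_0$, and*
$$
\sup_{[0,T]}\|W-\bar W\|_{s,1}+\varepsilon^{-1/2}\|z\|_{L^2(0,T;H^s)}+\varepsilon^{-1}\|z\|_{L^1(0,T;L^\infty)}\le C.\tag{2.5}
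$$

To state the error estimates, we define the initial layer $Z(\theta,x)$. It is the $z$-component of the solution of the ordinary differential equation
$$
\partial_\theta m=0,\qquad\partial_\theta E=-j,\qquad(m,z)|_{\theta=0}=(m^*(0),z_0).\tag{2.6}
$$
We put $Z^\varepsilon(t):=Z(t/\varepsilon)$ and $z_1:=L(W^*)^{-1}j^*$.

**Theorem 2.2.** *Under the assumptions of Theorem 2.1, $\|Z(\theta)\|_{H^s}\le Ce^{-c\theta}$, and*
$$
\sup_{[0,T]}\|(m-m^*,\,z-Z^\varepsilon)\|_{H^r}\le C(\delta+\varepsilon)^{1-r/s},\qquad0\le r<s,\tag{2.7}
$$
$$
\|z-Z^\varepsilon-\varepsilon z_1\|_{L^2(0,T;L^2)}\le C\varepsilon^{1/2}(\delta+\varepsilon).\tag{2.8}
$$

**Remark.** Neither $m^*-\bar m$ nor $z_0$ is assumed small. If $\delta=O(\varepsilon)$ and $j^*\not\equiv0$, then (2.8) shows that the $L^2$ rate $\varepsilon$ in (2.7) cannot be improved.

**Corollary 2.3.** *Let $m^*$ be as in Theorem 2.1, let $z_0\in H^s$, and put $W_0=(m^*(0),z_0)$. For all small $\varepsilon$, both theorems apply, with $\delta=O(\varepsilon)$, in each of the following cases.*

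1. *The datum is $W_0$ itself, and $e^{a\langle D\rangle^{1/2}}(W_0-\bar W)\in L^2$ for every $a>0$.*
2. *The datum is $\bar W+\mathbf 1_{\langle D\rangle\le1/(R\varepsilon)}(W_0-\bar W)$, with no further assumption on $W_0$.*

*Proof.* Take $M=3\|W_0-\bar W\|_{H^s}+1$ and the corresponding $R$. In the first case, $\|W_0-\bar W\|_{s,R}\to\|W_0-\bar W\|_{H^s}$ by dominated convergence. In the second, $e^{R\varphi}\le e$ on the retained frequencies, $\delta=O(\varepsilon^s)$, and the truncation preserves $\operatorname{div}B_0=0$. ∎

The first case includes periodic or compactly supported perturbations of any Gevrey order less than $2$. The second shows that every $H^s$ solution of ideal relativistic MHD is a strong limit of resistive solutions.

Since $\varphi\le\varepsilon\langle\xi\rangle$, a bound for $e^{R\varepsilon\langle D\rangle}(W_0-\bar W)$ in $H^s$ gives the first condition in (2.4). The last result shows that $R$ cannot be replaced by a quantity tending to zero.

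**Theorem 2.4.** *Let $\Omega=\mathbb T^3$, and let $W^*$ be the steady solution of (1.4) given by*
$$
n^*=1,\qquad v^*=0,\qquad B^*=(0,0,2-\sin x_1),\qquad p^*=5-\tfrac12|B^*|^2.
$$
*Let $R_\varepsilon>0$ tend to zero with $\varepsilon$. For small $\varepsilon$ there are analytic data $W_0^\varepsilon$, with $\operatorname{div}B_0^\varepsilon=0$ and*
$$
\big\|e^{R_\varepsilon\varepsilon\langle D\rangle}(W_0^\varepsilon-W^*)\big\|_{H^r}\le C_r\,\varepsilon\qquad\text{for every }r\ge0,\tag{2.9}
$$
*that have the following property. Given $T,M'>0$ and $s>5/2$, for all sufficiently small $\varepsilon$ there is no Gevrey solution on $[0,T]$ with datum $W_0^\varepsilon$ and $\sup_{[0,T]}\|W\|_{H^s}\le M'$.*

### 2.3. Strategy for reaching the time $T$

The nonsymmetric term makes the radius $\tau(t)$ decrease at the rate $\varepsilon^{-1}|z|_0$. We prove that
$$
\varepsilon^{-1}|z(t)|_0\lesssim1+\varepsilon^{-1}e^{-ct/\varepsilon}.
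$$
The total loss of radius is therefore bounded, even when the initial layer is large.

The constants in the weighted $H^s$ estimate depend only on a weighted norm of lower order. We control that norm through (2.2) and an unweighted $L^2$ error estimate. In the latter, the nonsymmetric term is just a source of size $O(\varepsilon)$ in $L^1_tL^2_x$. Thus the weight is never applied to the limit solution, which needs only Sobolev regularity.

### 2.4. Outline of the paper

Section 3 describes the structure of the system and establishes the uniform estimates. Theorems 2.1 and 2.2 are proved in Section 4, and Theorem 2.4 in Section 5. The appendix contains the weighted product, commutator and composition estimates.

## 3. Uniform estimates for the resistive system

### 3.1. Entropy and normal form

We use two known facts about the relativistic Euler equations $\partial_tP+\partial_kf_k(P)=0$ with $1<\Gamma\le2$; see [24, Lemma 2.1] and [22, Proposition 2.1 and its proof].

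* The map $(n,v,p)\mapsto P$ is a bijection onto $\{\rho>0,\ H>(\rho^2+|S|^2)^{1/2}\}$ with invertible Jacobian. It is thus an analytic diffeomorphism.
* The function $\eta_0(P)=-\frac{\rho}{\Gamma-1}\log(pn^{-\Gamma})$ is an entropy with positive definite Hessian. In particular, $\eta_0''f_k'$ is symmetric. Moreover, $\partial_S\eta_0=\beta v$ and $\partial_H\eta_0=-\beta$.

When $\operatorname{div}B=0$, system (1.1)–(1.2) coincides with
$$
\left\{\begin{aligned}
&\partial_tP+\partial_kf_k(P)=\beta^{-1}(\operatorname{div}E)\,(0,z,v\cdot z)+\varepsilon^{-1}(0,j\times B,j\cdot E),\\
&\partial_tB+\nabla\times E+v\operatorname{div}B=0,\\
&\partial_tE-\nabla\times B+v\operatorname{div}E=-\varepsilon^{-1}j.
\end{aligned}\right.\tag{3.1}
$$
Smooth solutions of (3.1) satisfy $\partial_t\operatorname{div}B+\operatorname{div}(v\operatorname{div}B)=0$, so the constraint is propagated. We write the last two equations as $\partial_tF+A_k^F(v)\partial_kF=-\varepsilon^{-1}(0,j)$.

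**Lemma 3.1.**

(i) *The map $(n,v,p,B,E)\mapsto W$ is an analytic diffeomorphism onto $\mathcal O=\mathcal M\times\mathbb R^3$, with $\mathcal M$ open and convex.*

(ii) *The symmetric matrix $\Sigma_F(v)$ defined by $\Sigma_FF\cdot F=|F|^2-2v\cdot(E\times B)$ is positive definite, and $\Sigma_FA_k^F$ is symmetric.*

(iii) *System (3.1) takes the form*
$$
\partial_tW+A_k(W)\partial_kW+\varepsilon^{-1}(0,Q(W)z)=(\operatorname{div}E)\,\Xi(W)z,\tag{3.2}
$$
*with analytic coefficients. There is an analytic, symmetric positive definite matrix $\Sigma=\operatorname{diag}(\Sigma_m,\Sigma_z)$ such that $\Sigma A_k$ is symmetric and $\Sigma_zQ=L$.*

(iv) *There is an analytic function $\ell$ on $\mathcal O$ with $\partial_z\ell\cdot Qz=Lz\cdot z$. On compact sets, $\ell$ is comparable to $|z|^2$ and $|\nabla\ell|\lesssim|z|$. If $\mathcal K_0\subset\mathcal M$ is compact, so are the sets $\{m\in\mathcal K_0,\ \ell\le C\}$.*

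(v) *Every $C^1$ solution of (1.4) satisfies*
$$
\partial_tW^*+A_k(W^*)\partial_kW^*=-(0,Q(W^*)z_1).\tag{3.3}
$$

*Proof.* We begin with (ii). Positivity follows from $|v|<1$. For constant $v$ and any smooth $F$, the identity $(\nabla\times B)\times B=\operatorname{div}(B\otimes B-\frac12|B|^2I)-B\operatorname{div}B$ and its analogue for $E$ give
$$
\Sigma_FF\cdot A_k^F\partial_kF=\operatorname{div}\Big(E\times B+(v\cdot E)E+(v\cdot B)B-\tfrac12|F|^2v\Big).
$$
The left side thus has integral zero for all compactly supported $F$. This forces the skew-symmetric parts of the matrices $\Sigma_FA_k^F$ to vanish.

Next, put $U=(m,E)$, and denote the total momentum and energy by $\Pi$ and $\mathcal H$. A state is physical exactly when $\rho>0$ and
$$
\mathcal H-a\rho-e\cdot\Pi>\tfrac12|F|^2-e\cdot(E\times B)\qquad\text{for all unit vectors }(a,e)\in\mathbb R\times\mathbb R^3.
$$
The right side is a nonnegative quadratic form in $F$. Hence the open set of physical states $U$ is convex. Let $\mathcal M$ be its projection on the $m$ variables.

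Set $\eta(U):=\eta_0(P(U))$. If dots denote corresponding tangent vectors, the chain rule gives
$$
\partial_E\eta=z,\qquad\eta''(\dot U,\dot U)=\eta_0''(\dot P,\dot P)+\beta\,\Sigma_F\dot F\cdot\dot F.\tag{3.4}
$$
In particular, $\eta''$ is positive definite.

Suppose that $m$ lies in a compact subset of $\mathcal M$. Then $F$ is bounded. Since $H\ge\rho\gamma+p/(\Gamma-1)$, so are $\gamma$ and $p$, and $n=\rho/\gamma$ stays in a compact subset of $(0,\infty)$. The further condition $\eta\le C$ bounds $p$ away from zero, and therefore defines a compact set of physical states. Consequently, for each $m\in\mathcal M$ and $z\in\mathbb R^3$, the strictly convex function $E\mapsto\eta(m,E)-z\cdot E$ has exactly one critical point. As $\eta_{EE}$ is invertible, this proves (i).

The left side of (3.1) is symmetrized by $\operatorname{diag}(\eta_0'',\beta\Sigma_F)$, which is the quadratic form in (3.4). Since $\dot z=\eta_{Em}\dot m+\eta_{EE}\dot E$, this form is block diagonal in the variables $W$, with
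$$
\Sigma_m=\eta_{mm}-\eta_{mE}\eta_{EE}^{-1}\eta_{Em},\qquad\Sigma_z=\eta_{EE}^{-1}.
$$
In the variables $U$, the stiff terms of (3.1) are $-\varepsilon^{-1}(0,Lz)$. Hence $Q=\eta_{EE}L$, and (iii) follows.

For (iv), express $\eta$ in the variables $W$ and set $\ell(m,z)=\eta(m,z)-\eta(m,0)$. Then $\partial_z\ell=\Sigma_zz$, and $\ell>0$ for $z\ne0$. The assertions follow from Taylor's formula and the compactness proved above.

Finally, (1.3) is a pointwise consequence of (3.1) and $\operatorname{div}B=0$. Thus, for any $C^1$ field $W$ with $\operatorname{div}B=0$, the $m$-component of $A_k\partial_kW-(\operatorname{div}E)\Xi z$ equals $\partial_kg_k$. By (1.4) and (1.5), the left side of (3.3) is therefore the tangent vector $(0,-j^*)$ in the variables $U$. In the variables $W$, it is $-(0,\eta_{EE}j^*)=-(0,Qz_1)$. ∎

### 3.2. Uniform a priori estimates

To construct solutions, we add $\nu\Delta U$ to the equation for $U=(m,E)$. By the chain rule, this gives
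$$
\partial_tW+A_k\partial_kW+\varepsilon^{-1}(0,Qz)=(\operatorname{div}E)\Xi z+\nu\Delta W+\nu\Theta(W)(\nabla W,\nabla W),\tag{3.5}
$$
where $\Theta(W)$ is bilinear and depends analytically on $W$. Since $F$ is a component of $U$,
$$
\partial_tF+A_k^F\partial_kF=-\varepsilon^{-1}(0,j)+\nu\Delta F.\tag{3.6}
$$

Fix $s_1\in(5/2,s)$ and $K>0$. Fix also $\mathcal K=\mathcal K_0\times\{|z|\le K'\}$, where $\mathcal K_0\subset\mathcal M$ is compact, convex and contains $\bar m$. On an interval $[0,T']\subset[0,T]$, we make the following assumptions.

* **(H1)** The radius $\tau(t)$ is $C^1$ and nonincreasing, and $1\le\tau\le\delta_1/\varepsilon$.
* **(H2)** We have $0<\nu\langle\xi\rangle^2\le\varepsilon e^{\varphi(\xi)}$ for all $\xi$.
* **(H3)** $W$ solves (3.5) and takes values in $\mathcal K$. Moreover, $\Lambda_{s+3}(W-\bar W)\in C([0,T'];L^2)$ and $\|W-\bar W\|_{s_1}\le K$.

For fixed $\varepsilon$, (H2) holds for all small $\nu$. All weighted norms below are taken with the radius $\tau(t)$. Define
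$$
\mathcal E:=\|W-\bar W\|_s^2+\varepsilon^2\|F-\bar F\|_{s+\frac12}^2,\qquad\mathcal D:=[W-\bar W]_s^2+\varepsilon^2[F-\bar F]_{s+\frac12}^2.
$$

**Proposition 3.2.** *There are positive constants $\delta_1,c_1,C_1,C$, depending only on $s,s_1,\mathcal K,K,T$, such that (H1)–(H3) imply*
$$
|z|_0+\|z\|_{L^2}\le C\varepsilon\,b(t),\qquad b(t):=1+\varepsilon^{-1}e^{-c_1t/\varepsilon}.\tag{3.7}
$$
*If in addition $-\tau'\ge C_1(b+\tau)$, then*
$$
\sup_{[0,T']}\mathcal E+\frac1\varepsilon\int_0^{T'}\|z\|_s^2\,dt\le C\big(1+\mathcal E(0)\big).\tag{3.8}
$$

Observe that $\varepsilon b\le2$ and $\int_0^Tb\,dt\le T+1/c_1$. The proposition remains true if $c_1$ is decreased. It is a consequence of the next five lemmas, in which (H1)–(H3) are assumed.

We take $\delta_1\le1$ so small that Lemma A.3 applies to the finitely many analytic functions $f$ that occur. For these functions, $\|f(W)-\bar f\|_{s_1}+|f(W)-\bar f|_1\lesssim1$. Assumption (H2) and $\tau\ge1$ give $\nu\le3\varepsilon$ and $\nu\|\Delta W\|_{H^{s_1}}\le\varepsilon K$. Hence
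$$
\begin{gathered}
\nu\|\Delta W+\Theta(\nabla W,\nabla W)\|_{L^2\cap L^\infty}\lesssim\varepsilon,\\
\|\nabla W\|_{L^\infty}\lesssim1,\qquad\|\partial_tW\|_{L^\infty}\lesssim1+\varepsilon^{-1}|z|_0.
\end{gathered}\tag{3.9}
$$

**Lemma 3.3 (Basic energy inequality).** *Let $(\Sigma',A_k')$ be one of $(\Sigma,A_k)$, $(\Sigma_F,A_k^F)$ and $(\Sigma_z,0)$. If*
$$
\partial_tw+A_k'\partial_kw-\nu\Delta w=\tau'\varphi w+g,
$$
*then*
$$
\begin{aligned}
\frac d{dt}\langle\Sigma'w,w\rangle&+c\nu\|\nabla w\|_{L^2}^2+c|\tau'|\,\|\varphi^{1/2}w\|_{L^2}^2\\
&\le C\big(1+\varepsilon^{-1}|z|_0+\varepsilon|\tau'|\big)\|w\|_{L^2}^2+2\langle g,\Sigma'w\rangle.
\end{aligned}
$$

*Proof.* Take the inner product with $2\Sigma'w$, integrate by parts and use (3.9). For the term containing $\tau'\le0$, note that
$$
\big|\varphi(\xi)-\varphi(\xi)^{1/2}\varphi(\xi')^{1/2}\big|\le|\varphi(\xi)-\varphi(\xi')|\le\varepsilon|\xi-\xi'|.
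$$
Young's convolution inequality then gives $\langle\varphi w,\Sigma'w\rangle\ge\langle\Sigma'\varphi^{1/2}w,\varphi^{1/2}w\rangle-C\varepsilon\|w\|_{L^2}^2$. ∎

**Lemma 3.4 (The relaxation term).** *If $\delta_1$ is small enough, then for $r\in\{s_1-1,s\}$,*
$$
\langle\Lambda_r(Qz),\Sigma_z\Lambda_rz\rangle\ge c\|z\|_r^2-C|z|_0^2\|W-\bar W\|_r^2-C\|z\|_{L^2}^2.
$$

*Proof.* Since $\Sigma_zQ=L$, the left side is at least $c\|z\|_r^2-C\|z\|_r\|[\Lambda_r,Q]z\|_{L^2}$. By (A.4),
$$
\|[\Lambda_r,Q]z\|_{L^2}\lesssim|z|_0\|W-\bar W\|_r+\|z\|_{r-1}+\delta_1\|z\|_r.
$$
We conclude with (2.3) and Young's inequality. ∎

**Lemma 3.5 (Decay of the damped unknown).** *Estimate (3.7) holds.*

*Proof.* Apart from $\varepsilon^{-1}(0,Qz)$, all the terms that make up $\partial_tW$ in (3.5) are bounded in $L^2$. Lemma 3.1(iv) gives
$$
\frac d{dt}\int\ell(W)\,dx+\frac c\varepsilon\int\ell(W)\,dx\lesssim\|z\|_{L^2}.
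$$
Since $\int\ell(W)\,dx$ is comparable to $\|z\|_{L^2}^2$, it follows that $\|z\|_{L^2}\lesssim\varepsilon+e^{-ct/\varepsilon}$.

Now let $r=s_1-1>3/2$. By (A.1) and (H3), the function $\partial_tz-\nu\Delta z+\varepsilon^{-1}Qz$ is bounded in $\|\cdot\|_r$. Put $y^2=\langle\Sigma_z\Lambda_rz,\Lambda_rz\rangle$, so that $y\lesssim1$. Lemmas 3.3 and 3.4 yield
$$
(y^2)'+\frac c\varepsilon y^2\lesssim\varepsilon|\tau'|y^2+y+\frac1\varepsilon\big(|z|_0\,y+|z|_0^2+\|z\|_{L^2}^2\big).
$$
By (2.3) and Young's inequality, with a smaller $c$,
$$
(y^2)'+\frac c\varepsilon y^2\lesssim\varepsilon|\tau'|y^2+\varepsilon+\frac1\varepsilon\|z\|_{L^2}^2.
$$
Assumption (H1) gives $\int_0^{T'}\varepsilon|\tau'|\,dt\le1$. Grönwall's lemma therefore shows that $y\lesssim\varepsilon+e^{-c_1t/\varepsilon}$ for some $c_1>0$. Finally, $|z|_0+\|z\|_{L^2}\lesssim y$. ∎

The last two lemmas use the following consequence of (2.1) and Lemma A.3. It is the point at which the two energies in $\mathcal E$ share the frequency space:
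$$
\varepsilon\|\varphi^{-1/2}(F-\bar F)\|_{s+1}\le[F-\bar F]_s+\varepsilon[F-\bar F]_{s+\frac12}\lesssim\mathcal D^{1/2}.\tag{3.10}
$$

**Lemma 3.6 (Estimate of the full system).** *For $w=\Lambda_s(W-\bar W)$,*
$$
\frac d{dt}\langle\Sigma w,w\rangle+c|\tau'|[W-\bar W]_s^2+\frac c\varepsilon\|z\|_s^2\lesssim(b+\varepsilon|\tau'|)(1+\mathcal E)+(b+\tau)\mathcal D.
$$

*Proof.* We apply Lemma 3.3 with
$$
g=-[\Lambda_s,A_k]\partial_kW-\varepsilon^{-1}(0,\Lambda_s(Qz))+\nu\Lambda_s\Theta(\nabla W,\nabla W)+\Lambda_s\big((\operatorname{div}E)\Xi z\big),
$$
and estimate the four contributions to $\langle g,\Sigma w\rangle$. By (A.2), $\|\varphi^{1/2}(\Sigma w)\|_{L^2}\lesssim\mathcal D^{1/2}$.

The first contribution is $O(\mathcal E+\tau\mathcal D)$, by (A.3) with $\theta=0$ and Lemma A.3.

The second is at most $-c\varepsilon^{-1}\|z\|_s^2+Cb(1+\mathcal E)$, by Lemma 3.4, (3.7) and $\varepsilon b^2\le2b$.

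The third is at most $C\nu(\|\nabla w\|_{L^2}+\|w\|_{L^2})\|w\|_{L^2}$, by (A.1). It is absorbed by the viscous dissipation, up to $C\mathcal E$.

For the fourth, we use (A.1) with the weight $\langle\xi\rangle^s\varphi^{-1/2}$. Together with $\varphi\ge\varepsilon$, (3.7) and (3.10), it gives
$$
\begin{aligned}
\big\|\varphi^{-1/2}\big((\operatorname{div}E)\Xi z\big)\big\|_s&\lesssim|z|_0\|\varphi^{-1/2}(F-\bar F)\|_{s+1}+\varepsilon^{-1/2}\|\Xi z\|_s\\
&\lesssim b\,\mathcal D^{1/2}+\varepsilon^{-1/2}\|z\|_s+(b\,\mathcal E)^{1/2}.
\end{aligned}
$$
The fourth contribution is thus at most $\vartheta\varepsilon^{-1}\|z\|_s^2+C_\vartheta b(\mathcal D+\mathcal E)$ for any $\vartheta>0$. Choosing $\vartheta$ small completes the proof. ∎

**Lemma 3.7 (Estimate of the Maxwell part).** *For $w=\varepsilon\Lambda_{s+1/2}(F-\bar F)$,*
$$
\frac d{dt}\langle\Sigma_Fw,w\rangle+c|\tau'|\,\varepsilon^2[F-\bar F]_{s+\frac12}^2\lesssim(b+\varepsilon|\tau'|)\mathcal E+\tau\mathcal D.
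$$

*Proof.* By (3.6), Lemma 3.3 applies with
$$
g=-\varepsilon[\Lambda_{s+1/2},A_k^F]\partial_kF-(0,\Lambda_{s+1/2}\,j).
$$
Since $\varepsilon\langle\xi\rangle^{1/2}\le\varphi$, Lemma A.3 gives
$$
\varepsilon\|\varphi^{-1/2}(A_k^F-\bar A_k^F)\|_{s+\frac12}\le[A_k^F-\bar A_k^F]_s\lesssim\mathcal D^{1/2}.
$$
By (A.3) with $\theta=1/2$, (A.2) and $\tau\ge1$, the commutator contributes $O(\mathcal E+\tau\mathcal D)$.

The function $j$ is analytic in $W$ and vanishes at $\bar W$, so $[j]_s\lesssim\mathcal D^{1/2}$. Using (A.2) with the weight $(\langle\xi\rangle/\varphi)^{1/2}$ and then (3.10), we find
$$
\begin{aligned}
\big|\langle(0,\Lambda_{s+1/2}\,j),\Sigma_Fw\rangle\big|&\le[j]_s\,\big\|(\langle D\rangle/\varphi)^{1/2}(\Sigma_Fw)\big\|_{L^2}\\
&\lesssim\mathcal D^{1/2}\,\varepsilon\|\varphi^{-1/2}(F-\bar F)\|_{s+1}\lesssim\mathcal D.
\end{aligned}
$$
The lemma follows. ∎

*Proof of Proposition 3.2.* Add the inequalities of Lemmas 3.6 and 3.7. The sum of the two functionals is comparable to $\mathcal E$. If $C_1$ is large, $c|\tau'|\mathcal D$ absorbs $C(b+\tau)\mathcal D$. The integral of $b+\varepsilon|\tau'|$ is bounded, so Grönwall's lemma gives (3.8). ∎

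## 4. Strong relaxation limit

### 4.1. The initial layer and the error estimate

We write $m_0^*=m^*(0)$. In the variables $W$, equation (2.6) reads
$$
\partial_\theta Z=-Q(m_0^*,Z)Z,\qquad Z(0)=z_0.
$$

**Lemma 4.1.** *If $\|z_0\|_{H^s}\le M$, then $Z$ exists for all $\theta\ge0$ and $\|Z(\theta)\|_{H^s}\le M_1e^{-c_0\theta}$. The positive constants $M_1,c_0$ depend only on $s,M,\bar m$ and $m_0^*$.*

*Proof.* For each $x$, we have $\partial_\theta\ell(m_0^*,Z)=-LZ\cdot Z$. By Lemma 3.1(iv), the solution stays in a fixed compact set, and $\|Z\|_{L^\infty}\lesssim e^{-c\theta}$.

The matrix $Q(m,0)$ is a product of two symmetric positive definite matrices, so its eigenvalues are positive. Hence $e^{-\theta Q(m,0)}$ and each of its derivatives in $m$ are $O(e^{-c_0\theta})$ on compact sets, for some $c_0>0$. By the Moser estimates, multiplication by $e^{-\theta Q(m_0^*,0)}$ has norm $O(e^{-c_0\theta})$ on $H^s$, and
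$$
\big\|\big(Q(m_0^*,Z)-Q(m_0^*,0)\big)Z\big\|_{H^s}\lesssim\|Z\|_{L^\infty}\|Z\|_{H^s}.
$$
Duhamel's formula gives
$$
e^{c_0\theta}\|Z(\theta)\|_{H^s}\lesssim M+\int_0^\theta e^{-c\theta'}e^{c_0\theta'}\|Z(\theta')\|_{H^s}\,d\theta',
$$
and Grönwall's lemma concludes the proof. ∎

From now on we assume that $c_1\le c_0/2$.

**Proposition 4.2.** *Assume (H1)–(H3), with $W(0)=W_0$ satisfying (2.4). Suppose that $\mathcal K$ contains all the values $(m^*(t,x),Z(\theta,x))$. Then the error*
$$
V=(V_m,V_z):=(m-m^*,\ z-Z^\varepsilon-\varepsilon z_1)
$$
*satisfies*
$$
\sup_{[0,T']}\|V\|_{L^2}+\varepsilon^{-1/2}\|V_z\|_{L^2(0,T';L^2)}\lesssim\delta+\varepsilon.\tag{4.1}
$$

*Proof.* By (1.4) and (1.5), $z_1$ is linear in $\nabla m^*$, with coefficients analytic in $m^*$. Thus $z_1\in C([0,T];H^{s-1})\cap C^1([0,T];L^2)$. From (3.3) and (3.5), we obtain
$$
\partial_tV+A_k(W)\partial_kV+\varepsilon^{-1}(0,Q(W)V_z)=G_1-(0,G_2),
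$$
where
$$
\begin{aligned}
G_1={}&(\operatorname{div}E)\Xi z+\nu\Delta W+\nu\Theta(\nabla W,\nabla W)-\big(A_k(W)-A_k(W^*)\big)\partial_kW^*\\
&-A_k(W)\partial_k(0,Z^\varepsilon+\varepsilon z_1)-(0,\varepsilon\partial_tz_1),\\
G_2={}&\varepsilon^{-1}\big(Q(W)-Q(m_0^*,Z^\varepsilon)\big)Z^\varepsilon+\big(Q(W)-Q(W^*)\big)z_1.
\end{aligned}
$$
The functions $\operatorname{div}E$, $\nabla W^*$ and $z_1$ are bounded. Moreover,
$$
\|z\|_{L^2}+\|Z^\varepsilon+\varepsilon z_1\|_{H^1}\lesssim\varepsilon b,\qquad\|W-W^*\|_{L^2}\lesssim\|V\|_{L^2}+\varepsilon b,
$$
$$
\|W-(m_0^*,Z^\varepsilon)\|_{L^2}\lesssim\|V\|_{L^2}+t+\varepsilon.
$$
Lemma 4.1 also gives $(1+t/\varepsilon)\|Z^\varepsilon\|_{L^\infty}\lesssim\varepsilon b$. Together with (3.9), these bounds imply
$$
\|G_1\|_{L^2}+\|G_2\|_{L^2}\lesssim b\,(\|V\|_{L^2}+\varepsilon).
$$
We take the inner product with $\Sigma(W)V$ and use $\|\partial_tW\|_{L^\infty}\lesssim b$. This yields
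$$
\frac d{dt}\langle\Sigma V,V\rangle+\frac c\varepsilon\|V_z\|_{L^2}^2\lesssim b\,\big(\|V\|_{L^2}^2+\varepsilon^2\big).
$$
Since $\|V(0)\|_{L^2}\lesssim\delta+\varepsilon$, estimate (4.1) follows. ∎

### 4.2. Proof of Theorems 2.1 and 2.2

**Step 1: Choice of the constants.** Put $W_L=(m^*,Z^\varepsilon)$. By Lemma 4.1, there is $M_2\ge M$ such that $\|W_L-\bar W\|_{H^s}\le M_2$ on $[0,T]$ whenever $\|z_0\|_{H^s}\le M$. Set $K=M_2+3$. Choose $\mathcal K$ as in Section 3.2, containing a fixed neighbourhood of all the corresponding values $(m^*(t,x),Z(\theta,x))$.

These choices determine $\delta_1,c_1$ and $C_1$. Define $\tau$ and $R$ by
$$
-\tau'=C_1(b+\tau),\quad\tau(T)=1,\qquad R:=1+e^{C_1T}\big(1+C_1(T+1/c_1)\big).
$$
Then $1\le\tau\le R-1$ on $[0,T]$. We require $\varepsilon_0R\le\delta_1$, so that (H1) holds. By interpolation between $L^2$ and $H^s$, the datum $W_0$ takes values in a compact subset of the interior of $\mathcal K$ if $\delta_0$ is small. Since $\varepsilon\langle\xi\rangle^{1/2}\le e^{\varphi}$, Lemma A.3 gives
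$$
\mathcal E(0)\le\|W_0-\bar W\|_{s,R}^2+\|F_0-\bar F\|_{s,R}^2\lesssim M^2.
$$

**Step 2: Construction of approximate solutions.** Fix $\varepsilon$, and fix $\nu$ satisfying (H2). Let $r=s+3$. As $\tau(0)\le R-1$, the norm $\|W_0-\bar W\|_{r,\tau(0)}$ is finite. Write (3.5) as $(\partial_t-\nu\Delta)W=\mathcal N(W)$.

Consider the convex set of functions with values in $\mathcal K$ and $\|W-\bar W\|_{s_1}\le K$. On this set, Lemmas A.1 and A.3 give $\|\mathcal N(W)\|_{r-1}\le C_\varepsilon\|W-\bar W\|_r$. With the mean value formula, they also show that $\mathcal N$ is Lipschitz between these two norms on bounded sets. Since $\tau$ decreases,
$$
\|e^{\nu(t-t')\Delta}u\|_{r,\tau(t)}\le C_\nu(t-t')^{-1/2}\|u\|_{r-1,\tau(t')},\qquad0\le t'<t\le T.
$$
The contraction principle gives a local solution satisfying (H3). By the linear bound on $\mathcal N$ and the singular Grönwall inequality, $\|W-\bar W\|_r$ cannot blow up while (H3) holds. Hence the solution can be continued as long as $\|W-\bar W\|_{s_1}$ stays away from $K$ and $W$ stays away from $\partial\mathcal K$.

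**Step 3: The continuation argument.** On any interval where (H3) holds, Propositions 3.2 and 4.2 give
$$
\|W-\bar W\|_s\le C_2,\qquad\|W-W_L\|_{L^2}\le C_2(\delta+\varepsilon),
$$
with $C_2$ independent of $\varepsilon$, $\nu$ and the interval. By (2.2),
$$
\|W-\bar W\|_{s_1}\le e^{\varepsilon RN}\big(M_2+C_2N^{s_1}(\delta+\varepsilon)\big)+C_2N^{s_1-s}.
$$
We first choose $N$ so that the last term is at most $1$. We then decrease $\varepsilon_0$ and $\delta_0$ so that the first term is at most $M_2+1$. Thus $\|W-\bar W\|_{s_1}\le K-1$.

By interpolation, a further decrease of $\varepsilon_0$ and $\delta_0$ makes $\|W-W_L\|_{L^\infty}$ so small that $W$ stays at a fixed distance from $\partial\mathcal K$. The solution therefore exists on $[0,T]$, where it satisfies (3.7), (3.8) and (4.1).

**Step 4: Compactness and convergence.** Keep $\varepsilon$ fixed. The bound on $\|W-\bar W\|_{s,1}$ controls every Sobolev norm of $W-\bar W$, and hence of $\partial_tW$, uniformly in $\nu$. By the Arzelà–Ascoli theorem, along a sequence $\nu\to0$ the solutions and all their spatial derivatives converge locally uniformly.

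The limit is a smooth solution of (3.1). Since $\operatorname{div}B_0=0$, it solves (1.1)–(1.2). By lower semicontinuity, it satisfies (2.5) and (4.1). This gives (2.8) and the case $r=0$ of (2.7). The other cases follow by interpolation with the $H^s$ bounds.

**Step 5: Uniqueness.** Let $W^1,W^2$ be any two Gevrey solutions on $[0,T]$ that agree at a time $t_0$. In this step the constants may depend on $\varepsilon$ and on the two solutions. We use the weight $\varphi=\langle\xi\rangle^{1/2}$, which is (1.6) with parameter $1$. Choose $a>0$ so small that $\|W^i-\bar W\|_{5,a}$ is bounded on $[0,T]$ and Lemma A.3 applies for $0\le\tau\le a$.

By (3.1), the differences $\tilde P=P^1-P^2$ and $\tilde F=F^1-F^2$ satisfy
$$
\begin{aligned}
\partial_t\tilde P+f_k'(P^1)\partial_k\tilde P&=a_0\operatorname{div}\tilde E+a_1(\tilde P,\tilde F),\\
\partial_t\tilde F+A_k^F(v^1)\partial_k\tilde F&=a_2(\tilde P,\tilde F).
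\end{aligned}
$$
Each coefficient matrix $a_i$ is the sum of a constant and a function bounded in $\|\cdot\|_{4,a}$. Put
$$
\begin{aligned}
Y&=\langle\eta_0''(P^1)\Lambda_3\tilde P,\Lambda_3\tilde P\rangle+\langle\Sigma_F(v^1)\Lambda_{7/2}\tilde F,\Lambda_{7/2}\tilde F\rangle,\\
X&=\|\tilde P\|_{13/4}^2+\|\tilde F\|_{15/4}^2.
\end{aligned}
$$
In the energy estimate for $Y$, the commutators are $O(X)$ by (A.3). By (A.1) and (A.2), the source terms are bounded by a constant times
$$
\|a_0\operatorname{div}\tilde E+a_1(\tilde P,\tilde F)\|_{11/4}\|\tilde P\|_{13/4}+\|a_2(\tilde P,\tilde F)\|_{13/4}\|\tilde F\|_{15/4}\le CX.
$$
The computation of Lemma 3.3 then gives $Y'+c|\tau'|X\le C(1+|\tau'|)Y+CX$. With $\tau(t)=a-(C/c)(t-t_0)$, we conclude that $Y=0$ on a time interval of length independent of $t_0$. Iterating proves uniqueness. ∎

## 5. Optimality of the regularity assumption

This section is devoted to the proof of Theorem 2.4. We write $x=x_1$.

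**Step 1: The data.** Choose positive integers $\kappa=\kappa_\varepsilon\le\varepsilon^{-3}$ such that $\varepsilon^2\kappa\to\infty$ and $\varepsilon^2\kappa R_\varepsilon\to0$. Set
$$
d:=\exp\big(-\varepsilon\kappa R_\varepsilon-\varepsilon^{-1/2}\big),\qquad\text{so that}\qquad\varepsilon\log(1/d)\to0.\tag{5.1}
$$
We take $(n,p,B)=(n^*,p^*,B^*)$ at $t=0$, and
$$
E=(d\cos\kappa x,\ \varepsilon\cos x,\ 0),\qquad v=\Big(0,\ -d\,\frac{\cos\kappa x+\varepsilon\sqrt\kappa\sin\kappa x}{2-\sin x},\ 0\Big).
$$
In each norm of (2.9), the components $E_1$ and $v_2$ are smaller than any power of $\varepsilon$, and $E_2=O(\varepsilon)$. The mean value formula and Lemmas A.1 and A.3, with the analytic weight, give (2.9).

Suppose that the conclusion fails. Then, along a sequence $\varepsilon\to0$, there are Gevrey solutions on $[0,T]$ that are uniformly bounded in $H^s$. The equations and the data are invariant under translations in $x_2,x_3$ and under the reflection $x_3\mapsto-x_3$, with $B$ transformed as an axial vector. By the uniqueness proved in Section 4.2, the solutions depend only on $(t,x)$, and $v_3=E_3=B_1=B_2=0$. Since $s>5/2$, the one-dimensional Sobolev embedding shows that $W$, $\partial_xW$ and $\partial_x^2W$ are uniformly bounded.

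**Step 2: Bounds for the current.** We claim that, after reducing $T$ independently of $\varepsilon$,
$$
W\ \text{and}\ z/\varepsilon\ \text{are uniformly bounded and uniformly Lipschitz in }(t,x).\tag{5.2}
$$
By (1.3), $\partial_tm$ is bounded while $m$ stays in a fixed compact neighbourhood of the range of $m^*$ in $\mathcal M$. We may thus assume that $W$ stays in a fixed compact subset of $\mathcal O$.

The equation for $z$ has the form $\partial_tz+\varepsilon^{-1}Qz=\tilde A(W)\partial_xW$. It gives $\partial_t\ell+\varepsilon^{-1}Lz\cdot z\lesssim|z|$ pointwise. As $z_0=O(\varepsilon)$, we get $z=O(\varepsilon)$ and $\partial_tW=O(1)$.

For $\partial\in\{\partial_x,\partial_t\}$, we have
$$
\partial_t\partial z+\varepsilon^{-1}Q\,\partial z=\partial\big(\tilde A(W)\partial_xW\big)-\varepsilon^{-1}(\partial Q)z.
$$
If the right side is bounded and $\partial z(0)=O(\varepsilon)$, multiplication by $\Sigma_z\partial z$ shows that $\partial z=O(\varepsilon)$. This applies first to $\partial=\partial_x$. The equations then show that $\partial_t\partial_xW$ is bounded, so the right side is also bounded for $\partial=\partial_t$.

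It remains to check that $\partial_tz(0)=O(\varepsilon)$. Since $W^*$ is steady, (1.3) and (2.9) give $\partial_tm(0)=O(\varepsilon)$. At $t=0$, both $\nabla\times B$ and $j/\varepsilon$ equal $(0,\cos x,0)+O(\varepsilon)$, and $v\operatorname{div}E=O(\varepsilon)$. Hence $\partial_tE(0)=O(\varepsilon)$. As $z$ is a smooth function of $(m,E)$, the claim follows.

**Step 3: A scalar equation.** Put $a=E_1$ and $u=h\gamma v_2$. Then
$$
j_1=\alpha_1a+\alpha_2u,\qquad\alpha_1=\gamma(1-v_1^2),\qquad\alpha_2=(B_3-v_1E_2)/h.
$$
Introduce the mass coordinate $y$, defined by $dy=\rho\,dx-\rho v_1\,dt$ and $y(0,0)=0$. This change of variables is uniformly bi-Lipschitz. From now on, the subscripts $t,y$ denote derivatives in the coordinates $(t,y)$. The first component of Ampère's law and the second component of the momentum equation become
$$
\varepsilon a_t=-\alpha_1a-\alpha_2u,\qquad u_t=(E_2-v_1B_3)\,a_y+\frac{B_3}{\rho}\,a_t.
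$$
Set
$$
\mu=\frac12\Big(\alpha_1+\frac{\alpha_2B_3}\rho\Big),\qquad G=\frac{\alpha_2(E_2-v_1B_3)}\varepsilon.
$$
By (5.2), the functions $\alpha_1,\alpha_2,\mu$ and $G$ are uniformly bounded and Lipschitz. At the origin, $G=\alpha_2=2/h$. Hence $G,\alpha_2\ge c>0$ on a rectangle $[0,t_0]\times[-y_0,y_0]$ independent of $\varepsilon$. Differentiating the first equation in $t$ and eliminating $u$ and $u_t$, we find on this rectangle
$$
\Big|a_{tt}+\frac{2\mu}\varepsilon a_t+Ga_y\Big|\lesssim|a_t|+\frac{|a|}\varepsilon.\tag{5.3}
$$
At $t=0$, the choice of the data gives
$$
a=d\cos\kappa x,\qquad a_t=\gamma d\sqrt\kappa\sin\kappa x,\qquad a_y=-\gamma^{-1}d\kappa\sin\kappa x.\tag{5.4}
$$

**Step 4: A monotone functional.** We use a weighted identity of Carleman type, as in the lower bounds of Agmon and Nirenberg [2]. Let $\mu_0$ be a uniform bound for $|\mu|$, and put
$$
\lambda(t)=(1+\mu_0)e^{A(t_0-t)},\qquad\Upsilon=\lambda^2-\mu^2\ge1.
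$$
For a large $A$ independent of $\varepsilon$, we have $\Upsilon_t\le0$ and
$$
-(\lambda/G)_t\ge c,\qquad-(\lambda\Upsilon/G)_t\ge c.\tag{5.5}
$$
Fix $\chi\in C_c^\infty(-y_0,y_0)$ with $0\le\chi\le1$ and $\chi=1$ near $0$. Define
$$
N=\lceil\varepsilon^{-5/4}\rceil,\qquad\Phi(t,y)=\frac1\varepsilon\int_0^t(\lambda-\mu)\,dt'\ge\frac t\varepsilon,\qquad w=\chi^Ne^{-\Phi}a.
$$
Both $\Phi_{tt}$ and $\Phi_y$ are $O(\varepsilon^{-1})$. By distinguishing the regions $\chi\ge1/2$ and $\chi<1/2$, we also see that $|(\chi^N)'e^{-\Phi}a|\lesssim N|w|+N2^{-N}$. Thus (5.3) becomes
$$
w_{tt}+\frac\Upsilon{\varepsilon^2}w+\mathcal Aw=f,\qquad\mathcal Aw:=\frac{2\lambda}\varepsilon w_t+Gw_y,
$$
with $|f|\lesssim|w_t|+\varepsilon^{-5/4}|w|+N2^{-N}$. Set
$$
I(t):=\int_{-y_0}^{y_0}\Big[w_tw_y+\frac\lambda{\varepsilon G}\Big(w_t^2+\frac\Upsilon{\varepsilon^2}w^2\Big)\Big]dy.
$$
Multiplying the equation by $\mathcal Aw/G$ and integrating by parts in $y$ gives
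$$
I'+\int\Big[\frac{(\mathcal Aw)^2}G-\frac1\varepsilon\Big(\frac\lambda G\Big)_tw_t^2-\frac1{\varepsilon^3}\Big(\frac{\lambda\Upsilon}G\Big)_tw^2-\frac{\Upsilon_y}{2\varepsilon^2}w^2\Big]dy=\int\frac{f\,\mathcal Aw}G\,dy.
$$
The right side is at most
$$
\int\frac{(\mathcal Aw)^2}G\,dy+C\int\big(w_t^2+\varepsilon^{-5/2}w^2\big)\,dy+CN^24^{-N}.
$$
By (5.5), for small $\varepsilon$ we obtain
$$
I'(t)\le CN^24^{-N}\qquad\text{on }[0,t_0].\tag{5.6}
$$

**Step 5: The contradiction.** At $t=0$, we have $w_t=\chi^Na_t+O(d/\varepsilon)$ and $w_y=\chi^Na_y+O(Nd)$. By (5.4),
$$
I(0)\le-d^2\kappa^{3/2}\int\chi^{2N}\sin^2\kappa x\,dy+Cd^2\Big(\frac\kappa\varepsilon+N\sqrt\kappa+\frac N\varepsilon+\frac1{\varepsilon^3}\Big).
$$
The integral is bounded below by a positive constant. Since $\varepsilon^2\kappa\to\infty$, the last bracket is $o(\kappa^{3/2})$. Therefore $I(0)\le-2d^2$ for small $\varepsilon$. By (5.1), $N^24^{-N}=o(d^2)$, so (5.6) gives $I(t_0)\le-d^2$.

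On the other hand, $a$, $a_t$ and $a_y$ are uniformly bounded, and $\Phi(t_0,\cdot)\ge t_0/\varepsilon$. Hence $|I(t_0)|\lesssim\varepsilon^{-3}e^{-2t_0/\varepsilon}$, which is $o(d^2)$ by (5.1). This contradiction proves Theorem 2.4. ∎

## Appendix A. Technical lemmas

All constants in this appendix are independent of $\varepsilon\in(0,1]$ and $\tau\ge0$. A *weight of order $l$* is a positive radial function $\omega$, nondecreasing in $|\xi|$, such that $\omega/\langle\xi\rangle^l$ is nonincreasing. For instance, $\varphi^{1/2}$ and $(\langle\xi\rangle/\varphi)^{1/2}$ have order $1/2$, and multiplication by $\langle\xi\rangle^r$, $r\ge0$, raises the order by $r$. We write $\|u\|_\omega:=\|\omega e^{\tau\varphi}u\|_{L^2}$.

The first lemma concerns products.

**Lemma A.1.** *If $\omega$ is a weight of order $l$, then*
$$
|uw|_0\le|u|_0|w|_0,\qquad\|u_1\cdots u_N\|_\omega\le N^l\sum_{i=1}^N\|u_i\|_\omega\prod_{i'\ne i}|u_{i'}|_0.\tag{A.1}
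$$
*If $l\le1$ and $\bar a$ is a constant, then*
$$
\|\omega(D)(aw)\|_{L^2}\lesssim\big(|\bar a|+|a-\bar a|_1\big)\|\omega(D)w\|_{L^2}.\tag{A.2}
$$

*Proof.* We have $\omega(\xi_1+\dots+\xi_N)\le N^l\max_i\omega(\xi_i)$ and $\omega(\xi)\le(2\langle\xi-\xi'\rangle)^l\omega(\xi')$. The estimates follow from the subadditivity of $\varphi$ and Young's convolution inequality. ∎

Next, we estimate commutators.

**Lemma A.2.** *For $r\ge1$ and $\theta\in\{0,1/2\}$,*
$$
\begin{aligned}
|\langle[\Lambda_r,a]\partial_ku,w\rangle|\lesssim{}&|u|_1\|\varphi^{-\theta}a\|_r\|\varphi^\theta w\|_{L^2}\\
&+|a|_1\big(\|u\|_r\|w\|_{L^2}+\tau[u]_r\|\varphi^{1/2}w\|_{L^2}\big),
\end{aligned}\tag{A.3}
$$
$$
\|[\Lambda_r,a]u\|_{L^2}\lesssim|u|_0\|a\|_r+|a|_1\big(\|u\|_{r-1}+\varepsilon\tau\|u\|_r\big).\tag{A.4}
$$

*Proof.* Let $\zeta=\xi-\xi'$. By Young's inequality and $\varphi\le\varepsilon\langle\xi\rangle$, both estimates follow from
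$$
\frac{|\Lambda_r(\xi)-\Lambda_r(\xi')|}{e^{\tau\varphi(\zeta)+\tau\varphi(\xi')}}\lesssim\frac{\varphi(\xi)^\theta}{\varphi(\zeta)^\theta}\langle\zeta\rangle^r+\langle\zeta\rangle\langle\xi'\rangle^{r-1}\Big(1+\tau\min\{\varphi(\xi),\varphi(\xi')\}\Big).
$$

Suppose that $|\zeta|\le\langle\xi'\rangle/2$. On the segment $[\xi',\xi]$, the functions $\langle\cdot\rangle$ and $\varphi$ are comparable to their values at $\xi'$, and $\varphi\le\varphi(\xi')+\varphi(\zeta)$. By (2.1), $|\nabla\Lambda_r|\le(r+\tau\varphi)\langle\cdot\rangle^{-1}\Lambda_r$. Integration along the segment gives the bound.

Suppose that $|\zeta|>\langle\xi'\rangle/2$. Then $\Lambda_r(\xi')$ is controlled by the second term. Since $|\xi|\le3|\zeta|$ and $\langle\cdot\rangle^r\varphi^{-\theta}$ is a weight of order $r$, $\Lambda_r(\xi)$ is controlled by the first term. ∎

Finally, we give a composition estimate that requires no smallness of the function.

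**Lemma A.3.** *Let $f$ be real-analytic near a compact set $\mathcal K$, let $\bar u\in\mathcal K$, and let $K>0$. There is $\delta_*=\delta_*(f,\mathcal K,K)>0$ with the following property. If $\varepsilon\tau\le\delta_*$, $u$ takes values in $\mathcal K$ and $\|u-\bar u\|_2\le K$, then every weight $\omega$ of order $l$ satisfies*
$$
\|f(u)-f(\bar u)\|_\omega\le C(f,\mathcal K,K,l)\,\|u-\bar u\|_\omega.
$$

*Proof.* We may assume that $\bar u=0$. For some $\varrho>0$, $f$ has a bounded holomorphic extension to the complex $4\varrho$-neighbourhood of $\mathcal K$, for the maximum norm. Put $c_\alpha=\partial^\alpha f/\alpha!$. On the $\varrho$-neighbourhood, Cauchy's estimates give
$$
|c_\alpha(\zeta)|\le C\varrho^{-|\alpha|},\qquad|c_\alpha(\zeta)-c_\alpha(0)|\le C\varrho^{-|\alpha|}|\zeta|.
$$

Split $u=u^\flat+u^\sharp$, with $u^\flat=\mathbf 1_{|D|\le N}u$. Since $|u^\sharp|_0\lesssim N^{-1/2}K$, we can fix $N=N(\varrho,K)$ such that $|u^\sharp|_0\le\varrho/2$. The function $u^\flat$ is entire, and
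$$
|u^\flat(x+iy)-u^\flat(x)|\lesssim(e^{N|y|}-1)K.
$$
Hence there is $y_*=y_*(\varrho,K)>0$ such that $u^\flat(x+iy)$ stays in the $\varrho$-neighbourhood of $\mathcal K$ for $|y|\le y_*$.

The functions $\psi_\alpha:=c_\alpha(u^\flat)-c_\alpha(0)$ are holomorphic in this tube, where they satisfy $\|\psi_\alpha(\cdot+iy)\|_{L^2}\le C\varrho^{-|\alpha|}\|u\|_{L^2}$. We apply the Paley–Wiener theorem with $y=\pm y_*e_k/2$ and set $\delta_*=y_*/8$. This gives
$$
\|e^{2\delta_*\langle D\rangle}\psi_\alpha\|_{L^2}\le C\varrho^{-|\alpha|}\|u\|_{L^2}.
$$
Now $\tau\varphi\le\delta_*\langle\xi\rangle$ and $\omega(0)\le\omega\le\omega(0)\langle\xi\rangle^l$. It follows that $\|\psi_\alpha\|_\omega\le C\varrho^{-|\alpha|}\|u\|_\omega$ and $|\psi_\alpha|_0\le C\varrho^{-|\alpha|}$.

Taylor expansion around $u^\flat$ gives
$$
f(u)-f(0)=\psi_0+\sum_{\alpha\ne0}\big(c_\alpha(0)+\psi_\alpha\big)(u^\sharp)^\alpha.
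$$
By (A.1), the term of index $\alpha$ has norm at most $C(1+|\alpha|)^{l+1}2^{-|\alpha|}\|u\|_\omega$. Summing over $\alpha$ completes the proof. ∎

The proofs of Lemmas A.1 and A.3 use only that the exponent $\tau\varphi$ is nonnegative, subadditive and at most $\varepsilon\tau\langle\xi\rangle$. Both lemmas therefore also hold for the analytic weight $e^{\varepsilon\tau\langle\xi\rangle}$ used in Section 5.

## References

[1] F. Abalos. A necessary condition for strong hyperbolicity of general first order systems. arXiv:1707.05011.

[2] S. Agmon and L. Nirenberg. Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space. *Comm. Pure Appl. Math.* 20 (1967).

[3] G.-Q. Chen, C. D. Levermore and T.-P. Liu. Hyperbolic conservation laws with stiff relaxation terms and entropy. *Comm. Pure Appl. Math.* 47 (1994).

[4] Y. Choquet-Bruhat. *General Relativity and the Einstein Equations*. Oxford University Press, 2009.

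[5] Y. Choquet-Bruhat. Beginnings of the Cauchy problem. arXiv:1410.3490.

[6] T. Crin-Barat and R. Danchin. Global existence for partially dissipative hyperbolic systems in the $L^p$ framework, and relaxation limit. *Math. Ann.* 386 (2023).

[7] T. Crin-Barat, Y.-J. Peng, L.-Y. Shou and J. Xu. A new characterization of the dissipation structure and the relaxation limit for the compressible Euler–Maxwell system. arXiv preprint, 2024.

[8] S. K. Godunov. Symmetric form of the equations of magnetohydrodynamics. *Numerical Methods for Mechanics of Continuum Medium* 1 (1972).

[9] S. Jiang and F. Li. Zero dielectric constant limit to the non-isentropic compressible Euler–Maxwell system. arXiv:1407.5274.

[10] T. Kato. The Cauchy problem for quasi-linear symmetric hyperbolic systems. *Arch. Ration. Mech. Anal.* 58 (1975).

[11] S. Kawashima and Y. Shizuta. Magnetohydrodynamic approximation of the complete equations for an electromagnetic fluid. *Tsukuba J. Math.* 10 (1986).

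[12] S. Kawashima and W.-A. Yong. Dissipative structure and entropy for hyperbolic systems of balance laws. *Arch. Ration. Mech. Anal.* 174 (2004).

[13] D. Kim, J. Kim and J. Lee. Convergence and non-convergence phenomena in Euler–Maxwell to MHD transitions. arXiv:2504.18890.

[14] S. S. Komissarov. Multi-dimensional numerical scheme for resistive relativistic MHD. arXiv:0708.0323.

[15] I. Kukavica and V. Vicol. On the radius of analyticity of solutions to the three-dimensional Euler equations. *Proc. Amer. Math. Soc.* 137 (2009).

[16] C. D. Levermore and M. Oliver. Analyticity of solutions for a generalized Euler equation. *J. Differential Equations* 133 (1997).

[17] M. Miravet-Tenés, I. Hawke, R. Matur and A. J. Wright. An efficient approach to resistive GRMHD simulations of binary neutron star mergers. arXiv:2609.12998.

[18] C. Palenzuela, L. Lehner, O. Reula and L. Rezzolla. Beyond ideal MHD: towards a more realistic modeling of relativistic astrophysical plasmas. arXiv:0810.1838.

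[19] T. Ruggeri and A. Strumia. Convex covariant entropy density, symmetric conservative form, and shock waves in relativistic magnetohydrodynamics. *J. Math. Phys.* 22 (1981).

[20] A. Schoepe, D. Hilditch and M. Bugner. Revisiting hyperbolicity of relativistic fluids. *Phys. Rev. D* 97 (2018); arXiv:1712.09837.

[21] A. J. Wright and I. Hawke. A resistive extension for ideal MHD. arXiv:1906.03150.

[22] K. Wu. Minimum principle on specific entropy and high-order accurate invariant region preserving numerical methods for relativistic hydrodynamics. *SIAM J. Sci. Comput.* 43 (2021); arXiv:2102.03801.

[23] K. Wu and C.-W. Shu. Entropy symmetrization and high-order accurate entropy stable numerical schemes for relativistic MHD equations. *SIAM J. Sci. Comput.* 42 (2020); arXiv:1907.07467.

[24] K. Wu and H. Tang. High-order accurate physical-constraints-preserving finite difference WENO schemes for special relativistic hydrodynamics. *J. Comput. Phys.* 298 (2015).

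[25] W.-A. Yong. Singular perturbations of first-order hyperbolic systems with stiff source terms. *J. Differential Equations* 155 (1999).
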